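# Spectral asymmetry of elliptic boundary problems and the residue determinant of the boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Atiyah–Patodi–Singer–Gilkey–Wodzicki theorem on spectral asymmetry to elliptic differential operators of any order with pseudodifferential projection boundary conditions. The zeta function is always regular at zero. The dependence of its value on the spectral cut is given by a canonical residue determinant of an operator on the boundary. For a self-adjoint problem, the eta function has at most a simple pole at zero, and the same determinant gives its residue. This residue depends only on the boundary condition and on the leading normal coefficient of the operator. It vanishes for local conditions, and for the Atiyah–Patodi–Singer condition for twisted Dirac operators in odd dimensions with arbitrary metrics. It can be nonzero for the Atiyah–Patodi–Singer condition for a Dirac-type operator, even with product structure.

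## 1. Introduction

### 1.1. Previous results

On a closed manifold, the eta function of a self-adjoint elliptic operator is regular at $s=0$ (Atiyah–Patodi–Singer [APS], Gilkey [Gi]). Wodzicki [W] proved more generally that $\zeta_\theta(0)$ is independent of the spectral cut $\theta$, and that the noncommutative residue of a pseudodifferential projection vanishes. With a boundary, the following is known.

*Local conditions.* Gilkey and Smith [GiS] proved regularity of eta for a class of differential boundary problems. Gaarde and Grubb [GG] asked whether the residue of a sectorial projection vanishes, which is equivalent to independence of $\zeta_\theta(0)$ from $\theta$. Gaarde [Ga] proved this when the projection lies in Boutet de Monvel's calculus. An announcement of Gimperlein and Schrohe [GSc] addresses differential boundary problems, and we claim no priority for that special case.

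*Global conditions.* For Dirac operators with product structure, regularity was established for Atiyah–Patodi–Singer (APS) conditions, their smoothing perturbations, and certain special families [DW, Mü, Wo, BL]. For general well-posed first-order problems, the trace expansions of Grubb [G99] allow a double pole of eta at zero.

Grubb [G03] showed that zeta is regular at zero under a commutation hypothesis on principal symbols. Under further symmetry hypotheses, she showed that the pole of eta is at most simple. She also showed that its residue is local, and is unchanged when the boundary projection is perturbed by an operator of order $-\dim X$. The residue itself was not determined. Seiler [Sei] has since developed a resolvent calculus with trace expansions for general projection conditions.

We determine the residue, with no product, commutation or Dirac-type hypothesis.

### 1.2. Setting

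Let $X$ be a compact manifold of dimension $n\ge2$, with boundary $Y$ of dimension $m=n-1$ and inward collar coordinate $x$. Let $A$ be an elliptic differential operator of order $d\geq1$ on a Hermitian bundle $E$, with principal symbol $a$. Put $D_x=-i\partial_x$ and
$$\gamma u=(\gamma_0u,\dots,\gamma_{d-1}u)\in C^\infty(Y,E^d),\qquad \gamma_ju=D_x^ju|_Y .$$
All pseudodifferential operators (ψdo's) are classical.

A *boundary condition* is a lower triangular idempotent matrix $\Pi=(\Pi_{jk})_{0\le k\le j<d}$, where $\Pi_{jk}$ is a ψdo on $Y$ of order $j-k$. The realization $A_\Pi$ has domain $\{u\in H^d:\Pi\gamma u=0\}$. We write $\Pi^\flat=\operatorname{diag}(\Pi_{jj})$. This includes:

- every normal differential condition $B\gamma u=0$, by taking $\Pi=B'B$ with $B'$ a triangular differential right inverse of $B$;
- every ψdo projection when $d=1$;
- the conditions $\Pi_1\gamma_0u=0$, $\Pi_2(\gamma_1u+B\gamma_0u)=0$ of [G03], where $\Pi_2=1-\Pi_1$, by taking diagonal entries $\Pi_1,\Pi_2$ and lower entry $\Pi_2B\Pi_2$.

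Let $N(y,\xi',\lambda)\subset E_y^d$ be the space of Cauchy data of the decaying solutions of $a(y,\xi',D_x)u=\lambda u$ on $x\geq0$. Let $N_\theta$ be the bundle over $Y$ with fibres $N(y,0,e^{i\theta})$. We call $(A,\Pi)$ *elliptic along the ray $\theta$* if:

- **(E1)** $a(\xi)$ has no eigenvalue in $e^{i\theta}[0,\infty)$ for $\xi\ne0$;
- **(E2)** $E_y^d=N(y,\xi',\lambda)\oplus\ker\sigma(\Pi)(y,\xi')$ for $\xi'\neq0$ and $\lambda\in e^{i\theta}[0,\infty)$;
- **(E3)** $L^2(Y,E^d)=L^2(Y,N_\theta)\oplus\ker\Pi^\flat$.

For differential conditions these are Agmon's conditions. In general, (E3) is a condition on the limit operator at $\lambda=\infty$, of the kind used in [Sei]. The problem is *well posed* if (E2) holds at $\lambda=0$.

For two such rays, let
$$S_{\theta\varphi}:L^2(Y,N_\theta)\to L^2(Y,N_\varphi)$$
be the projection along $\ker\Pi^\flat$. It is an invertible ψdo of order zero. It depends only on $\Pi^\flat$ and on the coefficient of $D_x^d$ in $A$ at $Y$.

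### 1.3. Results

The noncommutative residue on $Y$ is
$$\operatorname{res}S=(2\pi)^{-m}\int_Y\int_{|\xi'|=1}\operatorname{tr}s_{-m}.$$
A (logarithmic) *residue determinant* is a complex function $L$, defined on all elliptic ψdo's of order zero between bundles over $Y$, such that:

- **(L1)** $L(S\oplus S')=L(S)+L(S')$ and $L(SS')=L(S)+L(S')$;
- **(L2)** $\frac{d}{dt}L(S_t)=\operatorname{res}(\dot S_tS_t^{-1})$ along smooth paths, where $S_t^{-1}$ is a parametrix;
- **(L3)** $L$ vanishes on bundle isomorphisms.

On the identity component this is Wodzicki's determinant; see [W, Sc, R]. We show that it has a canonical extension to all components, normalized by signature operators (Proposition 2). In the theorems, $L$ denotes this extension.

Let $\zeta_\theta(s)=\operatorname{Tr}(A_\Pi)^{-s}$, defined with $\theta-2\pi<\arg\lambda<\theta$ and with the generalized null space omitted. Finitely many eigenvalues may lie on the cut. The choice of their arguments does not affect $\zeta_\theta(0)$.

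**Theorem A.** *Let $(A,\Pi)$ be elliptic along the rays $\theta$ and $\varphi$. Then $\zeta_\theta$ and $\zeta_\varphi$ continue meromorphically to a half-plane $\operatorname{Re}s>-\varepsilon$, are regular at $0$, and satisfy*
$$\zeta_\theta(0)-\zeta_\varphi(0)=\frac1d\,L(S_{\theta\varphi}).$$

**Theorem B.** *Let $(A,\Pi)$ be well posed and let $A_\Pi$ be self-adjoint. Then $(A,\Pi)$ is elliptic along every nonreal ray. The function $\operatorname{Tr}|A_\Pi|^{-s}$ is regular at $0$. The function $\eta(s)=\sum_{\lambda\ne0}\operatorname{sign}\lambda\,|\lambda|^{-s}$ has at most a simple pole there, and*
$$\operatorname*{Res}_{s=0}\eta(s)=\frac{i}{\pi d}\,L(S_{\pi/2,\,3\pi/2}).$$
*If $d=1$, split $E|_Y=E_+\oplus E_-$ according to the sign of $a(dx)$. The boundary condition then reads $u_-=Uu_+$ for an invertible ψdo $U$, and*
$$\boxed{\ \operatorname*{Res}_{s=0}\eta(s)=\frac i\pi\,L(U).\ }$$

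In particular, the residue is independent of the interior of $X$, of the tangential part of $A$, and of the lower-order terms of $A$. The regularity statements of [G03, Cor. 5.3 and 5.8] for $\zeta$ and $\eta$ hold without the commutation hypothesis.

**Corollary C.**

1. *If the diagonal entries $\Pi_{jj}$ are bundle maps, then $\zeta_\theta(0)$ is independent of $\theta$, and in the self-adjoint case $\eta$ is regular at $0$. This answers the question of [GG] for differential operators with differential or nonlocal Robin-type conditions.*
2. *Let $n$ be odd, and let $A$ be a twisted spin Dirac or odd signature operator, for an arbitrary metric and unitary connection. Impose the APS condition of the intrinsic boundary operator, completed by a Lagrangian subspace of its kernel. Then $\eta$ is regular at $0$.*
3. *For any self-adjoint well-posed first-order problem, self-adjoint perturbations of the boundary condition of order $1-n$ produce every real number as the residue. Thus the order $-n$ in [G03, Thm. 5.9] is sharp.*
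4. *There is a symmetric Dirac-type operator on $[0,1]\times T^2$, of product form near the boundary and with invertible tangential operator, whose APS eta function has a pole at $0$.*

Regularity in the product case is stated for all symmetric Dirac-type operators in [KL, Thm. 3.1], and is quoted without a compatibility assumption in [G03, Thm. 5.9]. Part 4 shows that a further hypothesis, such as compatibility, is needed there. Grubb's stability theorem is unaffected.

**Method.** We follow the strategy of [APS, III]: homotopy invariance, K-theory, and local vanishing for signature operators. Here the residue is not homotopy invariant, but it becomes so after subtracting $L$. We never use the sectorial projection, and work instead with the quotient of the parameter-dependent problems on the two rays. The parametric trace is that of Melrose and Lesch–Pflaum [Me, LP]. The reduction to the boundary is in the spirit of Forman and Scott–Wojciechowski [F, SW].

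## 2. Residue determinants

In this section $Y$ is any closed manifold of dimension $m\ge1$. K-theory of cotangent bundles has compact supports.

**Lemma 1.** *Residue determinants exist. Any two differ by a homomorphism $K^0(T^*Y)\to\mathbb C$.*

*Proof.* The one-form $\omega=\operatorname{res}(dS\,S^{-1})$ is closed because res is a trace. Its integral along a path therefore depends only on the endpoints and on the homotopy class of the path of principal symbols.

By Bott periodicity, a loop is stably homotopic to a sum of loops $e^{\pm2\pi itp}$, with $p$ a ψdo projection. Such a loop has period $\pm2\pi i\operatorname{res}p$, which is zero by Wodzicki's theorem. So all periods of $\omega$ vanish.

The integral also vanishes along a path from $1$ to a bundle automorphism $g$. Indeed, $[g]\in K^1(Y)$ pulls back to zero on $S^*Y$. This pullback is rationally injective, by the Gysin sequence on the orientation cover. After taking a multiple and stabilizing, we can therefore close the path through bundle automorphisms, along which $\omega=0$.

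If $S$ has class zero in $K^0(T^*Y)$, there is a path from a bundle isomorphism to a stabilization of $S$. By the above, the integral $L_0(S)$ of $\omega$ along this path is well defined and additive under direct sums.

If $R_t$ is a rotation, then $\omega=0$ along $(S\oplus1)R_t(1\oplus S')$. Up to bundle isomorphisms, this path joins $S\oplus S'$ to $SS'\oplus1$. In particular $L_0(S\oplus S^{-1})=0$.

Let $\mathcal G$ be the Grothendieck group, under $\oplus$, of elliptic operators modulo composition with bundle isomorphisms. The rule $[S]-[S']\mapsto L_0(S\oplus S'^{-1})$ defines a homomorphism on the kernel of $\mathcal G\to K^0(T^*Y)$. It extends to $\mathcal G$ because $\mathbb C$ is divisible. The extension satisfies (L2) and (L3) by construction, and (L1) by the rotation path.

The difference of two residue determinants is additive, homotopy invariant, and zero on bundle isomorphisms. It therefore factors through $K^0(T^*Y)$. ∎

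Now let $Y$ be oriented and Riemannian. To a representative $v$ of a class in $K^m(Y)$ we attach an elliptic operator $U_v$, defined modulo smoothing operators.

*If $m$ is even*, $v$ is a Hermitian bundle with unitary connection. Let $B$ be the twisted signature operator from $\Lambda^+\otimes v$ to $\Lambda^-\otimes v$, and put
$$U_v=B|B|^{-1}.$$

*If $m$ is odd*, $v$ is a smooth map $g:Y\to U(k)$. Let $B_t$ be the tangential signature operator on all forms, twisted by the connection $d+t\,g^{-1}dg$. Let $p_t$ be its positive spectral projection, and put $p=p_0$, $p^\perp=1-p$. Solve Kato's transport equation
$$\dot\tau_t=[\dot p_t,p_t]\tau_t,\qquad\tau_0=1,$$
modulo smoothing operators. This can be done by asymptotic summation, since $\dot p_t$ has order $-1$. Then $\tau_tp=p_t\tau_t$. Since $p_1=g^{-1}pg$, the operator $h=g\tau_1$ commutes with $p$. Put
$$U_v=hp+h^{-1}p^\perp .$$

In both cases, reversing the orientation replaces $U_v$ by $U_v^{-1}$.

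The class of $U_v$ is the product of $[v]$ with the class of the signature symbol, up to a factor $\pm2$ when $m$ is odd. Signature symbols restrict to nonzero multiples of the Bott class on each cotangent fibre, so they are rational Thom classes [APS, III]. Hence $[v]\mapsto[U_v]$ is an isomorphism
$$K^m(Y)\otimes\mathbb Q\cong K^0(T^*Y)\otimes\mathbb Q.\tag{2.1}$$

**Proposition 2.** *If $Y$ is oriented, there is exactly one residue determinant with $L(U_v)=0$ for all $v$ and all metrics. It is independent of the orientation.*

The proof is in §4.4. For general $Y$, we define the canonical $L(S)$ as half the value on the lift of $S$ to the orientation cover.

This determinant is computable from symbols. By (2.1), on oriented $Y$ some multiple $S^{\oplus k}$ is stably joined by a path to a sum of operators $U_v^{\pm1}$. Then $kL(S)$ is the integral of $\omega$ along that path, directed towards $S^{\oplus k}$.

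## 3. Families with a parameter

Families depend on $\mu\in[0,\infty)$, and $\partial=\partial_\mu$. For all families below, $\partial$ lowers the order at fixed $\mu$. So $\partial^kB$ is of trace class for large $k$. Let $\operatorname{TR}B$ be a $k$-fold primitive of $\operatorname{Tr}\partial^kB$, taken modulo polynomials. By the Leibniz rule,
$$\operatorname{TR}(BB')=\operatorname{TR}(B'B).$$

We say that $\operatorname{TR}B$ has a *regular expansion* if, as $\mu\to\infty$, it is a finite linear combination of
$$\mu^j\quad(j\ge-1),\qquad \mu^j\log\mu\quad(j\ge0),\qquad j\in\mathbb Z,$$
plus a remainder whose $k$-th derivative is $O(\mu^{-3/2-k})$ for every $k$. In that case, $r(B)$ denotes the coefficient of $\mu^{-1}$.

If $b(\xi,\mu)$ is homogeneous of degree $-q$, with $\xi\in\mathbb R^q$, then polar coordinates give
$$\int_{\mathbb R^q}\partial b(\xi,1)\,d\xi=\int_{|\xi|=1}\int_0^\infty\partial b(\xi,\mu)\,d\mu\,dS=\int_{|\xi|=1}\big(b(\xi,\infty)-b(\xi,0)\big)\,dS,\tag{3.1}$$
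whenever the first integral converges absolutely.

### 3.1. Strong families

A *strong family* is an element of the classical Boutet de Monvel calculus in which $\mu$ is an additional covariable; see [G96] (regularity $\infty$) or [Sei, §2]. It is a matrix
$$\begin{pmatrix}P_++G&K\\T&S\end{pmatrix},$$
where $P_+$ is a truncated ψdo with the transmission property, $G,K,T$ are singular Green, Poisson and trace operators, and $S$ is a ψdo on $Y$. We use the following standard facts.

- Strong families are closed under composition.
- A family is *elliptic* if its interior symbol is invertible for $(\xi,\mu)\neq0$ and its boundary symbol is invertible for $(\xi',\mu)\ne0$. It then has a parametrix modulo *negligible* families, which are smoothing and rapidly decreasing in $\mu$. The parametrix can be chosen to be the exact inverse for large $\mu$.
- For $B$ of class zero and large $k$, $\operatorname{Tr}\partial^kB$ has an expansion in integer powers of $\mu$. It is obtained by integrating the homogeneous terms of the symbol of $P$, of the normal trace of $G$, and of $S$.

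Thus $\operatorname{TR}B$ has a regular expansion, and $r(B)$ is local. Applying (3.1) to the three symbols gives
$$r(\partial B)=-\operatorname{res}B(0),\tag{3.2}$$
where res is the residue of [FGLS], the sum of the three corresponding residue integrals.

For an elliptic family $\mathcal A$, put
$$c(\mathcal A)=r(\partial\mathcal A\,\mathcal A^{-1}).$$
Formally this is the coefficient of $\log\mu$ in $\log\det\mathcal A$. All strong families to which we apply $r$ have class zero.

By cyclicity, $c$ is additive under products and direct sums. If $\delta$ denotes the derivative in an auxiliary parameter, then $\delta(\partial\mathcal A\,\mathcal A^{-1})-\partial(\delta\mathcal A\,\mathcal A^{-1})$ is a commutator. Hence
$$\delta c(\mathcal A)=-\operatorname{res}(\delta\mathcal A\,\mathcal A^{-1})(0).\tag{3.3}$$

### 3.2. Weak families on the boundary

We need an algebra containing both strong families and $\mu$-independent ψdo's. The following is a small part of the calculi of [G96, GS, Sei].

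Let $S^{a,b}$ consist of the symbols satisfying
$$|\partial_y^\beta\partial_{\xi'}^\alpha\partial^k s|\le C\langle\xi'\rangle^{a-|\alpha|}\langle\xi',\mu\rangle^{b-k}.$$
Let $\Psi^{a,b}$ consist of the families on $Y$ with such local symbols and with expansions $s\sim\sum s_j$. Here $s_j\in S^{a-j,b}$ is homogeneous of degree $a+b-j$ in $(\xi',\mu)$ for $|\xi'|\ge1$, and the remainder after $J$ terms lies in $S^{a-J,b}$. The residual class $\Psi^{-\infty,b}$ consists of smooth kernels whose $k$-th $\mu$-derivative is $O(\langle\mu\rangle^{b-k})$ in $C^\infty$.

The weight $\langle\xi',\mu\rangle$ is temperate, uniformly in $\mu$. The ordinary symbol calculus therefore gives closure under adjoints and
$$\Psi^{a,b}\Psi^{a',b'}\subset\Psi^{a+a',b+b'},\qquad \Psi^{a+1,b-1}\subset\Psi^{a,b}.$$
A strong ψdo family of order $b$ lies in $\Psi^{0,b}$. By Taylor's formula,
$$\text{it lies in }\Psi^{1,b-1}\text{ if its principal symbol vanishes at }\xi'=0.\tag{3.4}$$

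Let $\mathcal W$ be the algebra of families
$$W=W(\infty)+W',$$
where $W(\infty)$ is a $\mu$-independent ψdo of order zero and $W'\in\Psi^{1,-1}$. By (3.4), $\mathcal W$ contains the strong families of order zero, and for these $W(\infty)$ is a bundle map. The space $\Psi^{1,-2}$ is a $\mathcal W$-bimodule containing $\partial\mathcal W$.

The principal symbol of $W$ is continuous on $S^*Y\times[0,\infty]$. We call $W$ *elliptic* if this symbol is invertible there. The usual iteration then gives a parametrix in $\mathcal W$.

If $W(\infty)$ is also invertible, choose the parametrix with limit $W(\infty)^{-1}$. The errors then lie in $\Psi^{-\infty,-1}$, and a Neumann series makes the parametrix an exact inverse for large $\mu$.

**Lemma 3.** *If $B\in\Psi^{1,-2}$, then $\operatorname{TR}B$ has a regular expansion. If $W\in\mathcal W$ is elliptic and $L$ is any residue determinant, then*
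$$c(W):=r(\partial W\,W^{-1})=L(W(\infty))-L(W(0)).$$

*Proof.* Extend the terms $b_j$ of the symbol of $B$ homogeneously to $\xi'\neq0$. They satisfy
$$|\partial^kb_j|\le C|\xi'|^{1-j}|(\xi',\mu)|^{-2-k}.$$
For $j\le m$ they are integrable at $\xi'=0$, and for large $k$ they contribute pure powers $\mu^{m-1-j-k}$ to $\operatorname{Tr}\partial^kB$. The modification on $|\xi'|\le1$ contributes $O(\mu^{-2-k})$. The remainder, which lies in $S^{-m,-2}$, contributes $O(\mu^{-2-k}\log\mu)$.

So the expansion is regular, and
$$r(B)=(2\pi)^{-m}\iint\operatorname{tr}b_m(y,\xi',1)\,d\xi'\,dy.$$
By (3.1), $r(\partial V)=\operatorname{res}V(\infty)-\operatorname{res}V(0)$ for $V\in\mathcal W$. As in (3.3), it follows that
$$c(W)-L(W(\infty))+L(W(0))$$
is constant along smooth elliptic paths. It vanishes for $\mu$-independent families.

Contract $[0,\infty]$ to $0$. This deforms the principal symbol of $W$ continuously to that of $W(0)$. Smooth symbols that are constant for large $\mu/|\xi'|$ are uniformly dense and come from $\mathcal W$. So $W$ is joined to the constant family $W(0)$ by a piecewise linear elliptic path. ∎

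## 4. The boundary formula

Consider strong families of order and class zero on $L^2(X)\oplus H^{1/2}(Y)$. With this convention, the Poisson entry has order $1$ and the trace entry has order $-1$. The source and target bundles over $Y$ may differ.

Call such a family $\mathcal C$ *admissible* if it is elliptic and
$$\mathcal C(0)=\begin{pmatrix}1&0\\ *&S_{\mathcal C}\end{pmatrix}\quad\text{modulo smoothing operators.}$$
Then $S_{\mathcal C}$ is elliptic. Sums, products and parametrices of admissible families are admissible.

**Theorem 4.** *For every admissible family, $c(\mathcal C)=-L(S_{\mathcal C})$, where $L$ is the canonical residue determinant.*

For the moment, let $L$ be any residue determinant, and put
$$\Phi_L(\mathcal C)=c(\mathcal C)+L(S_{\mathcal C}).$$
This is additive under sums and products. By (3.3) and (L2), it is constant along admissible paths.

The interior principal symbol of $\mathcal C$ is an automorphism over the hemisphere bundle $\{|\xi|^2+\mu^2=1,\ \mu\ge0\}$, and equals $1$ on the equator $\mu=0$. It therefore defines a class $[\mathcal C]\in K^1(T^*X)$.

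### 4.1. Reduction to K-theory

**Lemma 5.** *$\Phi_L(\mathcal C)$ depends only on $[\mathcal C]$.*

*Proof.* By additivity it suffices to show that $[\mathcal C]=0$ implies $\Phi_L(\mathcal C)=0$.

*Step 1: the interior principal symbol is $1$.* We use the finite-rank reduction of [BM]. The upper left entry of the boundary symbol is $1$ plus a compact operator on $L^2(\mathbb R_+)\otimes E_y$.

Choose a Poisson family $\mathcal K$ whose symbol on $|\xi'|^2+\mu^2=1$ is the isometry $E_y^k\to L^2(\mathbb R_+)\otimes E_y$ given by the first $k$ Laguerre functions. Choose a trace family $\mathcal T$ with the adjoint symbol. Replacing $\mathcal T$ by $(\mathcal T\mathcal K)^{-1}\mathcal T$, we may assume that $\mathcal T\mathcal K=1$ modulo negligible families. Put
$$e=\mathcal K\mathcal T,\qquad\Sigma=(\mathcal T\oplus1)\,\mathcal C\,(\mathcal K\oplus1),$$
$$\mathcal C'=(\mathcal K\oplus1)\,\Sigma\,(\mathcal T\oplus1)+\big((1-e)\oplus0\big).$$

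As $k\to\infty$, the boundary symbol of $\mathcal C'$ converges uniformly in norm to that of $\mathcal C$. For large $k$, the segment from $\mathcal C$ to $\mathcal C'$ is therefore admissible, and $\Sigma$ is an elliptic strong ψdo family on $Y$.

A parametrix of $\mathcal C'$ is obtained by replacing $\Sigma$ with $\Sigma^{-1}$. Using cyclicity and $e(\partial e)e=(1-e)(\partial e)(1-e)=0$, we find
$$c(\mathcal C')=c(\Sigma)+r(\mathcal T\,\partial\mathcal K+\partial\mathcal T\,\mathcal K)=c(\Sigma).$$
Now $\Sigma(\infty)$ is a bundle isomorphism, and $\Sigma(0)$ is triangular with diagonal $(1,S_{\mathcal C})$. Lemma 3 gives $c(\Sigma)=-L(S_{\mathcal C})$. Hence $\Phi_L(\mathcal C)=0$.

*Step 2: small symbols.* Let $P$ be a strong ψdo family of order zero with the transmission property. Suppose that $P(0)=1$ over $X$ modulo smoothing operators, and that $\sup\|\sigma(P)-1\|<1$.

Truncation to the half-line does not increase the $L^2$ norm. So the boundary symbol of $1+t(P_+-1)$ is invertible for $0\le t\le1$. Thus $P_+$ is admissible, with zero boundary bundles, and $\Phi_L(P_+)=0$.

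*Step 3: the general case.* If $[\mathcal C]=0$, then after stabilization its symbol $\sigma$ is homotopic to $1$ relative to the equator. Subdividing the homotopy and approximating, we can write
$$\sigma=\sigma_0\sigma_1\cdots\sigma_l,\qquad\sup\|\sigma_j-1\|<1,$$
where $\sigma_1,\dots,\sigma_l$ are smooth and equal to $1$ near the equator.

For $j\geq1$ put $P_j=1+\mu\operatorname{Op}((\sigma_j-1)/\mu)$. It has the transmission property, because its symbol equals $1$ in a conic neighbourhood of $\mu=0$.

By Step 2, dividing $\mathcal C$ by the families $P_{j,+}\oplus1$ does not change $\Phi_L$. The quotient has interior symbol $\sigma_0$, so its own truncated ψdo part satisfies Step 2. Dividing by that part reduces us to Step 1. ∎

### 4.2. Two tools

The first tool is a case of Gilkey's invariance theorem, proved as in [ABP]. Use normal coordinates and radial gauge. Give a $k$-th derivative of the metric weight $k$, and a $k$-th derivative of the connection form weight $k+1$.

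**Lemma 6.** *Let $\Theta$ be an $\operatorname{End}V$-valued $q$-form naturally attached to a metric and a unitary connection on $V$, independently of orientation. Suppose that it is a universal noncommutative polynomial of weight $q$ in their Taylor coefficients. If $q$ is odd, then $\Theta=0$.*

*Proof.* By Weyl's theorem for $O(n)$, $\Theta$ is a combination of monomials in which $q$ indices are alternated and the others are contracted.

The indices of each Taylor coefficient fall into two symmetric groups. So in a nonzero term each factor carries at most two alternated indices. Each factor also has weight at least two. A nonzero term with $l$ factors thus requires $q\le2l\le q$, which is impossible for odd $q$. ∎

The second tool separates interior and boundary contributions. Let $\mathcal A=\binom{P}{\beta\gamma_0}$ be elliptic, where $\beta$ is a fixed bundle map and $P$ is a first-order differential family equal to $\nu(\partial_x+H(\mu))$ near $Y$. Assume that $\nu$ and $H$ are independent of $x$.

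Let $Q$ be a parametrix of $P$ on an extension of $X$. Put $K=r^+Q\gamma_0^*\nu$, where $r^+$ is restriction to $X$, and put $C=\gamma_0K$. Modulo negligible families, the standard Calderón identities hold:
$$PQ_+=1,\qquad PK=0,\qquad Q_+P=1-K\gamma_0,\qquad C^2=C.$$
Where $H$ is self-adjoint, $C$ has the full symbol of the positive spectral projection of $H$.

The parametrix of $\mathcal A$ has the form $(Q_+-KZ\beta\gamma_0Q_+,\ KZ)$, where $Z=CZ$ and $\beta Z=1$.

Let $\delta$ be a parameter derivative for which $\delta P$ is a bundle map. Let $\mathfrak t$ be either of the traces $r$ and $\operatorname{res}|_{\mu=0}=-r\circ\partial$. Differentiating $PK=0$ gives
$$-\gamma_0Q_+\,\delta P\,K=\gamma_0Q_+P\,\delta K=(1-C)\,\delta C=\delta C\,C.$$
By cyclicity,
$$\mathfrak t(\delta\mathcal A\,\mathcal A^{-1})=\mathfrak t(\delta P\,Q_+)+\mathfrak t(\beta\,\delta C\,Z).\tag{4.1}$$
The first term on the right is the integral over $X$ of a local density.

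### 4.3. Generators

**Lemma 7.** *Let $X$ be oriented, with a product metric near $Y$. Let $v$ be a bundle with unitary connection on $X$ if $n$ is odd, or a map $g:X\to U(k)$ if $n$ is even, independent of $x$ near $Y$. There is an admissible family $\mathcal C_v$ such that:*

1. *$[\mathcal C_v]$ depends only on $[v]\in K^m(X)$, and these classes span $K^1(T^*X)\otimes\mathbb Q$;*
2. *$\Phi_L(\mathcal C_v)=\pm L(U_{v|Y})$ for every residue determinant $L$, with a sign depending only on $n$.*

*Proof for odd $n$.* Let $D$ be the twisted odd signature operator, realized as $d+d^*$ on the $+1$ eigenbundle of the complex Clifford volume element. Reversing the orientation replaces $D$ by an operator isomorphic to $-D$. Near $Y$,
$$D=\begin{pmatrix}-i\partial_x&B^*\\B&i\partial_x\end{pmatrix}\quad\text{on }E_+\oplus E_-,\tag{4.2}$$
where $B$ is the twisted signature operator of $Y$, or its adjoint, according to orientation conventions.

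Let $\beta_\pm$ be the projections onto $E_\pm$. Put
$$\mathcal A_\pm=\binom{D\mp i\mu}{\beta_\pm\gamma_0},\qquad\mathcal C_v=\mathcal A_+\mathcal A_-^{-1}.$$
For these families,
$$H_\pm=\begin{pmatrix}\pm\mu&iB^*\\-iB&\mp\mu\end{pmatrix},\qquad C_\pm=\tfrac12(1+H_\pm\rho^{-1}),\qquad\rho=|H_\pm|.$$
The family $f_\pm=\beta_\pm C_\pm\beta_\pm^*=\frac12(1+\mu\rho^{-1})|_{E_\pm}$ is elliptic. So $\mathcal A_\pm$ is elliptic, with $Z_\pm=C_\pm\beta_\pm^*f_\pm^{-1}$.

The symbol of $\mathcal C_v$ is the Cayley transform of $\sigma(D)$. Its class is $[v]$ times a rational Thom class, which proves (1).

Apply (4.1) with $\delta=\partial$ and $\mathfrak t=r$. Direct multiplication gives $\beta_\pm(\partial C_\pm)C_\pm\beta_\pm^*=\frac12\partial f_\pm$. By Lemma 3, the boundary term is
$$\tfrac12c(f_\pm)=\tfrac12\big(L(1)-L(\tfrac12)\big)=0.$$
The difference of the two interior densities changes sign under $D\mapsto-D$, hence under reversal of orientation. It comes from the resolvent symbols of degree $-1-n$. It is therefore the trace of a natural $n$-form of weight $n$, and vanishes by Lemma 6. Thus $c(\mathcal C_v)=0$.

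At $\mu=0$, the range of $C_\pm$ is given by $u_-=-iB|B|^{-1}u_+$. Hence $S_{\mathcal C_v}=(-iB|B|^{-1})^{-1}$, which proves (2).

*Proof for even $n$.* Let $D_\pm^t$ be the two halves of the signature operator $D^t$ twisted by $d+t\alpha$, where $\alpha=g^{-1}dg$. Then $D^1=g^{-1}D^0g$. After the standard identification of both bundles with forms on $Y$, we have $D_\pm^t=\pm\partial_x+B_t$ near $Y$. Put
$$P_{s,t}=\begin{pmatrix}\mu&-D_-^s\\D_+^t&\mu\end{pmatrix},\qquad\beta(u_1,u_2)=u_1+u_2,\qquad\mathcal A_{s,t}=\binom{P_{s,t}}{\beta\gamma_0}.$$

On an eigenspace of $\sigma(B_t)$ with eigenvalue $b$, the decaying model solutions have Cauchy data proportional to $(\sqrt{\rho+b},\sqrt{\rho-b})$, where $\rho=\sqrt{b^2+\mu^2}$. Since $\beta$ does not vanish on this vector, $\mathcal A_{s,t}$ is elliptic.

Let $G=\operatorname{diag}(g^{-1},g)$. At $\mu=0$ we have $P_{1,0}=GP_{0,1}G$. Therefore
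$$\mathcal C_v=\mathcal A_{1,0}\big((G\oplus1)\mathcal A_{0,1}G\big)^{-1}$$
is admissible. Its interior symbol is
$$\big(gq+g^{-1}(1-q)\big)\big(gq_0+g^{-1}(1-q_0)\big)^{-1}.$$
Here $q$ is the graph projection of $\sigma(D_+)/\mu$, and $q_0=\operatorname{diag}(0,1)$ is its value at $\mu=0$. The class of this symbol is $\pm2[g]\cdot[\sigma(D_+)]$, which proves (1).

Now apply (3.3) and (4.1) to variations in $s$ and $t$. At $\mu=0$ we have $C=\operatorname{diag}(p_t,1-p_s)$. Its range is parametrized by
$$F_{s,t}w=(\tau_tpw,\ \tau_sp^\perp w).$$
The transport equation gives $\delta F=\delta C\,F$. Also $Z=F(\beta F)^{-1}$. Hence
$$\operatorname{res}(\beta\,\delta C\,Z)=\delta L(\beta F)=\delta L(\tau_tp+\tau_sp^\perp).$$

Integrate from $(0,0)$ to $(1,0)$ and from $(0,0)$ to $(0,1)$. The difference of the interior terms is
$$\pm\int_0^1\!\int_X\operatorname{res}_x\big(\Gamma\operatorname{cl}(\alpha)(D^t)^{-1}\big)\,dt,$$
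where $\operatorname{res}_x$ is the residue density, $\Gamma$ is the grading, and cl is Clifford multiplication.

The integrand equals $\operatorname{tr}(\alpha\wedge\Theta_t)$. The $(n-1)$-form $\Theta_t$ is natural and independent of orientation. It has weight $n-1$, since it comes from the symbol of $(D^t)^{-1}$ of degree $-n$. By Lemma 6 it vanishes. Writing $\tau=\tau_1$, we obtain
$$c(\mathcal C_v)=L(\tau p+p^\perp)-L(p+\tau p^\perp).$$

On the other hand,
$$S_{\mathcal C_v}=(\beta F_{1,0})(\beta GF_{1,0})^{-1}=(p+\tau p^\perp)(g^{-1}p+hp^\perp)^{-1}.$$
Since $g^{-1}=\tau h^{-1}$ and $h$ commutes with $p$,
$$g^{-1}p+hp^\perp=(\tau p+p^\perp)(h^{-1}p+hp^\perp).$$
Adding $c(\mathcal C_v)$ and $L(S_{\mathcal C_v})$ gives $\Phi_L(\mathcal C_v)=L(hp+h^{-1}p^\perp)$. This proves (2). ∎

### 4.4. Proofs of Proposition 2 and Theorem 4

Let $L'$ be any residue determinant on an oriented closed manifold $Y$. Take homotopic data $v_0,v_1$, with possibly different metrics, and join them by data $v$ on $[0,1]\times Y$. Use $L'$ on both ends.

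The ends have opposite orientations, so Lemma 7 gives
$$\Phi_{L'}(\mathcal C_v)=\pm\big(L'(U_{v_0})-L'(U_{v_1})\big).$$
By Lemma 5, this equals its value for constant data, which is zero.

Consequently $v\mapsto L'(U_v)$ is a homomorphism on $K^m(Y)$. By (2.1), there is a unique homomorphism $\chi:K^0(T^*Y)\to\mathbb C$ with $\chi([U_v])=L'(U_v)$. Then $L=L'-\chi$ has the required normalization. It is unique by Lemma 1. It is independent of orientation because reversal inverts $U_v$. This proves Proposition 2.

If $X$ is oriented, $\Phi_L$ now vanishes on all the families $\mathcal C_v$. For any admissible $\mathcal C$, a nonzero multiple of $[\mathcal C]$ is an integer combination of their classes. Lemma 5 gives $\Phi_L(\mathcal C)=0$.

For general $X$, lift the symbols to the orientation cover. This doubles $c(\mathcal C)$ by locality, and doubles $L(S_{\mathcal C})$ by definition. Theorem 4 follows. ∎

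## 5. Proof of Theorem A

Put $P_\theta=A-\mu^de^{i\theta}$. Choose a connection Laplacian $\Delta$ on $E|_Y$, and set
$$\ell=(1+\mu^2+\Delta)^{1/2},\qquad J=\operatorname{diag}(d-1-j)_{j=0}^{d-1},\qquad\Lambda=\ell^J,\qquad\widehat\Pi=\Lambda\Pi\Lambda^{-1}.$$

We have $\widehat\Pi\in\mathcal W$ and $\widehat\Pi(\infty)=\Pi^\flat$. Indeed, the entries with $j>k$ lie in $\Psi^{j-k,k-j}\subset\Psi^{1,-1}$. For the diagonal entries, (3.4) gives
$$\ell^q\Pi_{jj}\ell^{-q}-\Pi_{jj}=[\ell^q-\mu^q,\Pi_{jj}]\,\ell^{-q}\in\Psi^{1,-1}.$$

### Step 1. A reference problem

The spaces $\sigma(\Lambda)N(y,\xi',\mu^de^{i\theta})$ form a smooth bundle over $\{|\xi'|^2+\mu^2=1,\ \mu\geq 0\}$. The hemispheres retract to their poles $\xi'=0$. So this bundle is isomorphic to the pullback of $N_\theta$, by an isomorphism equal to the identity at the poles.

Extend this isomorphism to a bundle map on $E^d$, and quantize it to a strong family $b_\theta$ of order zero. Put
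$$T_\theta=b_\theta\Lambda\gamma,\qquad\mathcal A_\theta=\binom{P_\theta}{T_\theta}.$$
Then $\mathcal A_\theta$ is elliptic. Let $(R_\theta,K_\theta)$ be a parametrix that is exact for large $\mu$.

The family $M_\theta=\Lambda\gamma K_\theta$ is strong of order zero. Its limit $M_\theta(\infty)$ is the inclusion $\iota_\theta:N_\theta\to E^d$. We omit the index $\theta$ until Step 4.

### Step 2. The resolvent

Let $F=\widehat\Pi M\in\mathcal W$. By (E3), $F(\infty)=\Pi^\flat\iota$ is a bijection onto the range of $\Pi^\flat$. Testing it and its adjoint on oscillatory sections gives the same statement for principal symbols. Together with (E2), this shows that $\sigma(F)$ is injective on $S^*Y\times[0,\infty]$ and has the same range as $\sigma(\widehat\Pi)$.

Thus $F^*F$ is elliptic with invertible limit. Define
$$Z=(F^*F)^{-1}F^*\widehat\Pi\in\mathcal W.$$
The following identities hold exactly for large $\mu$, and modulo smoothing operators for all $\mu$:
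$$ZM=1,\qquad Z\widehat\Pi=Z,\qquad\widehat\Pi MZ=\widehat\Pi.\tag{5.1}$$

Only the last identity needs proof. The family $\widehat\Pi-FZ$ is idempotent, with zero limit and zero principal symbol. It lies in $\Psi^{0,-1}$, so its norm is $O(\mu^{-1})$, and it vanishes for large $\mu$. For the remaining $\mu$, an operator of negative order that is idempotent modulo smoothing operators is smoothing.

For large $\mu$, every solution of $Pu=f$ has the form $u=Rf+Kw$. By (5.1), the boundary condition is equivalent to $w=-Z\Lambda\gamma Rf$. Hence
$$R^\Pi:=(A_\Pi-\mu^de^{i\theta})^{-1}=R-KZ\Lambda\gamma R.\tag{5.2}$$
In $L^2$ norms, $R$, $K$, $Z$ and $\Lambda\gamma R$ are respectively $O(\mu^{-d})$, $O(\mu^{1/2-d})$, $O(1)$ and $O(\mu^{-1/2})$. So $\|R^\Pi\|=O(\mu^{-d})$, and the complex powers are defined.

### Step 3. Regularity of zeta

Differentiate $PK=0$ and $TK=1$, and use $RP+KT=1$. This gives
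$$-R\,\partial P\,K=\partial K+K\,\partial T\,K.$$
Insert this in (5.2), and use cyclicity and $ZM=1$. The result is
$$\operatorname{TR}(\partial P\,R^\Pi)=\operatorname{TR}(\partial\mathcal A\,\mathcal A^{-1})+\operatorname{TR}(Z\,\nabla M),\tag{5.3}$$
where
$$\nabla=\Lambda\circ\partial\circ\Lambda^{-1}=\partial-\mu\ell^{-2}J.$$

The first term of (5.3) has a regular expansion by §3.1. So does $\operatorname{TR}(Z\,\partial M)$, by Lemma 3. It remains to consider $\operatorname{TR}(V\mu\ell^{-2})$, where $V=JMZ\in\mathcal W$.

Since $(V-V(\infty))\mu\ell^{-2}\in\Psi^{1,-2}$, we may replace $V$ by $V(\infty)$. By [GS, Thm. 2.7], for large $k$ the trace $\operatorname{Tr}(V(\infty)\ell^{-2k})$ has an expansion in integer powers of $\mu$ and terms $\mu^{-2k-2l}\log\mu$, $l\ge0$. The coefficient of the logarithmic term with $l=0$ is $\operatorname{res}V(\infty)$.

Now $J$ commutes with $\Pi^\flat$. By (5.1) at $\mu=\infty$ and Wodzicki's theorem,
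$$\operatorname{res}V(\infty)=\operatorname{res}\big(J\Pi^\flat\iota Z(\infty)\big)=\operatorname{res}(J\Pi^\flat)=\sum_j(d-1-j)\operatorname{res}\Pi_{jj}=0.$$
So (5.3) has a regular expansion. Let $c_\theta$ be its coefficient of $\mu^{-1}$.

With $\lambda=\mu^de^{i\theta}$ we have $\partial P=-d\cdot\lambda/\mu$. Divide by this factor and differentiate in $\lambda$. For large $k$, we obtain an expansion of $\operatorname{Tr}(A_\Pi-\lambda)^{-k}$ with remainder $O(|\lambda|^{-k-1/(2d)})$. It has no term $\lambda^{-k}\log\lambda$, and its coefficient of $(-\lambda)^{-k}$ is $c_\theta/d$.

Insert this expansion in the Cauchy integral for $(A_\Pi)^{-s}$, as in [Se]. It follows that $\zeta_\theta$ is meromorphic for $\operatorname{Re}s>-1/(2d)$, is regular at $0$, and satisfies
$$\zeta_\theta(0)+\nu_0=c_\theta/d.\tag{5.4}$$
Here $\nu_0$ is the algebraic multiplicity of the eigenvalue $0$.

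### Step 4. Comparison of two rays

Put $W=Z_\varphi M_\theta\in\mathcal W$. By (5.1), $W$ is elliptic, and for large $\mu$,
$$W^{-1}=Z_\theta M_\varphi,\qquad Z_\theta=W^{-1}Z_\varphi,\qquad\widehat\Pi M_\theta=\widehat\Pi M_\varphi W.$$
Its limit is $W(\infty)=S_{\theta\varphi}$.

Since $\Pi$ is independent of $\mu$, $\nabla$ commutes with $\widehat\Pi$. Therefore
$$Z_\theta\nabla M_\theta=W^{-1}(Z_\varphi\nabla M_\varphi)W+W^{-1}\partial W.$$
With $\mathcal C=\mathcal A_\theta\mathcal A_\varphi^{-1}$, equation (5.3) gives
$$c_\theta-c_\varphi=c(\mathcal C)+c(W).$$

Because $P_\theta(0)=P_\varphi(0)=A$, the family $\mathcal C$ is admissible, with $S_{\mathcal C}=(T_\theta K_\varphi)(0)$. At $\mu=0$ we have $K_\varphi=K_\theta S_{\mathcal C}$ modulo smoothing operators. So $W(0)$ is a parametrix of $S_{\mathcal C}$.

Theorem 4 and Lemma 3 now give
$$c_\theta-c_\varphi=-L(S_{\mathcal C})+L(S_{\theta\varphi})-L(S_{\mathcal C}^{-1})=L(S_{\theta\varphi}).$$
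Together with (5.4), this proves Theorem A. ∎

## 6. Proof of Theorem B

**Ellipticity.** Condition (E1) is clear on nonreal rays. Write Green's formula as
$$(Au,v)-(u,Av)=(\mathfrak A\gamma u,\gamma v).$$
The entry $\mathfrak A_{jk}$ is a differential operator of order $d-1-j-k$, and is zero for $j+k\ge d$. The antidiagonal part $\mathfrak A^\flat$ is an invertible bundle map. The symbols $\sigma(\mathfrak A)$ and $\mathfrak A^\flat$ are the Green matrices of $a(y,\xi',D_x)$ and $a(y,0,D_x)$, respectively.

Self-adjointness implies that the smooth Cauchy data in $\ker\Pi$ form a Lagrangian subspace, meaning one equal to its own $\mathfrak A$-orthogonal complement. Equivalently,
$$(1-\Pi)^*\mathfrak A(1-\Pi)=0,\qquad\Pi\,\mathfrak A^{-1}\Pi^*=0.$$
Taking principal symbols shows that $\ker\sigma(\Pi)$ is Lagrangian for $\sigma(\mathfrak A)$. Taking antidiagonal parts shows that $\ker\Pi^\flat\subset L^2$ is Lagrangian for $\mathfrak A^\flat$.

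Let $\lambda$ be nonreal. By Green's formula on the half-line, the Hermitian form $[\cdot,\cdot]=(i\sigma(\mathfrak A)\cdot,\cdot)$ is definite on $N(\lambda)$ and on $N(\bar\lambda)$, with opposite signs. These two spaces are orthogonal for the form. Counting characteristic roots shows that their dimensions add up to $\operatorname{rank}E^d$, so each is the orthogonal complement of the other.

If $u\in N(\lambda)$ and $w$ lies in a Lagrangian subspace $\mathcal L$, then
$$\|u\|^2\le C\,|[u,u]-[w,w]|\le C'\|u+w\|\,(\|u\|+\|w\|).$$
So the sum $N(\lambda)+\mathcal L$ is direct and closed. Its orthogonal complement is $N(\bar\lambda)\cap\mathcal L=0$. This proves (E2). The same argument in $L^2(Y,E^d)$, with $\mathfrak A^\flat$, proves (E3).

**The residue.** Let $\zeta_\pm(s)=\sum_{\pm\lambda>0}|\lambda|^{-s}$. Then
$$\zeta_{\pi/2}=\zeta_++e^{i\pi s}\zeta_-,\qquad\zeta_{3\pi/2}=\zeta_++e^{-i\pi s}\zeta_-.$$
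By Theorem A, the function $\zeta_-=(\zeta_{\pi/2}-\zeta_{3\pi/2})/(2i\sin\pi s)$ has at most a simple pole at $0$, with residue $L(S_{\pi/2,3\pi/2})/(2\pi id)$. The claims for general $d$ follow from
$$\operatorname{Tr}|A_\Pi|^{-s}=\zeta_{\pi/2}+(1-e^{i\pi s})\zeta_-,\qquad\eta=\zeta_{\pi/2}-(1+e^{i\pi s})\zeta_-.$$

If $d=1$, then $N_{\pi/2}=E_+$ and $N_{3\pi/2}=E_-$. By (E3), $\ker\Pi$ is the graph of $U=-S_{\pi/2,3\pi/2}$. Finally, $L(-U)=L(U)$. ∎

## 7. Proof of Corollary C

**(1)** Here $S_{\theta\varphi}$ is a bundle isomorphism, so (L3) applies.

**(2)** Modulo smoothing operators, the APS condition is given by $U=iB|B|^{-1}$, where $B$ is the intrinsic chiral operator on $Y$. By Theorem B, it suffices to show that $L(B|B|^{-1})=0$. For the signature operator this is the normalization of $L$.

For the spin Dirac operator, choose another metric and connection on $X$ that are products near $Y$ and have the same restrictions to $Y$. The computation in the odd case of Lemma 7 applies unchanged. It gives an admissible family with $c(\mathcal C)=0$ and $S_{\mathcal C}=(-iB|B|^{-1})^{-1}$. Theorem 4 gives the claim.

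**(3)** Give $E_\pm$ the inner products defined by $\pm a(dx)$. The graph of $U$ is then Lagrangian exactly when $U$ is unitary.

Replace $U$ by $Ue^{iH}$, with $H$ self-adjoint of order $1-n$. The new realization is symmetric and satisfies (E1)–(E3) on both imaginary half-axes. By (5.2) it is self-adjoint. By Theorem B and (L2), the residue changes by $-\pi^{-1}\operatorname{res}H$, which can be any real number.

**(4)** Let $T^2=(\mathbb R/2\pi\mathbb Z)^2$. On $\mathbb C^2$-valued functions, let $\mathsf D=\sigma_1D_{y_1}+\sigma_2D_{y_2}$, where $\sigma_j$ are the Pauli matrices. Choose a smooth function $z:[0,1]\to\mathbb C$ that equals nonreal constants $z_0$ and $z_1$ near the two ends.

Define $D$ on $[0,1]\times T^2$ by (4.2), with $B=\mathsf D+z(x)$. It is symmetric, of Dirac type, and of product form near the boundary. Its tangential operator is invertible.

At $x=0$, the APS condition is given by $U=iB|B|^{-1}$ with $B=\mathsf D+z_0$. At $x=1$ the roles of $E_\pm$ are exchanged, so the same formula holds with $B=\mathsf D+\bar z_1$.

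For constant $z$, modulo smoothing operators,
$$(\mathsf D+z)|\mathsf D+z|^{-1}=\operatorname{sign}\mathsf D\cdot\exp\!\Big(i\operatorname{Im}(z)\,\mathsf D^{-1}-\tfrac i2\operatorname{Im}(z^2)\,\mathsf D^{-2}+\cdots\Big),$$
where the omitted terms have order at most $-3$.

We have $\operatorname{sign}\mathsf D=e^{i\pi p}$ for a projection $p$, so $L(\operatorname{sign}\mathsf D)=0$. Also $\operatorname{res}\mathsf D^{-1}=0$ and $\operatorname{res}\mathsf D^{-2}=4\pi$. The displayed operator therefore has $L=-2\pi i\operatorname{Im}(z^2)$. Theorem B gives
$$\operatorname*{Res}_{s=0}\eta(D_{\mathrm{APS}},s)=2\operatorname{Im}(z_0^2-z_1^2).$$
For $z_0=1+i$ and $z_1=i$, the residue is $4$. ∎
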